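# Gaussian Variational Autoencoders Are Minimax Optimal for Distribution Regression Exactly When They Have No Bottleneck

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known convergence rates for likelihood based deep generative models concern the maximizer of the exact likelihood. The estimator used in practice is the variational autoencoder (VAE), which maximizes a lower bound built from a Gaussian encoder. We determine what this substitution costs, for responses in $\mathbb R^D$ produced by a smooth conditional generator and corrupted by Gaussian noise. If the latent dimension is at least $D$, a VAE with a standard normal prior, a diagonal Gaussian encoder and sparse ReLU networks attains the minimax Hellinger rate up to logarithmic factors. The generator need not be injective, and its image need not be a manifold. A cascade of $O(\log n)$ such VAEs attains the minimax Wasserstein rate for the noiseless distribution. If the latent dimension is less than $D$, the same estimator is inconsistent for some polynomial generators, even when the intrinsic dimension is one. This failure follows from a rigidity theorem valid for every prior, decoder and Gaussian encoder: for non-Gaussian data, the variational bound can become tight only if there is no bottleneck and the decoder variance vanishes.

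**Keywords:** Distribution Regression; Variational Autoencoder; Variational Gap; Minimax Rate; Wasserstein Convergence.

## 1 Introduction

Distribution regression asks for the whole law of a response $Y\in\mathbb R^D$ given a covariate $X$. Deep generative models answer with a sampler, and they remain usable when $Y$ concentrates near a low-dimensional set. They are trained mainly in three ways: adversarially, by score matching, or by likelihood. The first two objectives are known to yield minimax optimal estimators under suitable regularity (Stéphanovitch et al., 2024; Oko et al., 2023).

For the third, theory and practice concern different estimators. Kumar, Yang and Lin (2024), extending Chae et al. (2023), study the model
$$Y=G(Z,X)+\sigma\varepsilon,\qquad \varepsilon\sim N(0,I_D), \tag{1}$$
with a low-dimensional latent variable $Z$. They derive rates for a sieve maximum likelihood estimator (MLE). The likelihood is an integral over the latent variable, so their experiments instead maximize the evidence lower bound (ELBO) of Kingma and Welling (2014).

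The two objectives differ by the *variational gap*, the Kullback–Leibler divergence from a Gaussian encoder to the posterior of the latent variable. This gap need not be small. If the generator folds, the posterior has several modes. Even if it does not, the usual diagonal encoder cannot represent correlations. For the standard likelihood argument to carry over, the gap must be as small as the squared statistical error.

We show that the ELBO can remove the gap at almost no statistical cost, by choosing a different decoder for nearly the same distribution. This is possible precisely when the latent dimension $k$ of the VAE is at least $D$.

### 1.1 List of contributions

- For $k\ge D$, we prove an oracle inequality for the VAE in which no variational gap appears (Theorem 1). It gives the minimax Hellinger rate, up to logarithms, for smooth conditional densities (Corollary 1) and for model (1) (Theorem 2). To our knowledge, these are the first minimax optimality results for the ELBO with a Gaussian encoder.
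- A cascade of conditional VAEs attains the minimax Wasserstein rate for the law of $G(Z,x)$ when the noise is small (Theorem 3). No reach condition is needed.
- We characterize when the ELBO can become tight (Theorem 4). The result allows learned priors, full encoder covariances and growing latent dimensions.
- For $k<D$, the VAE is inconsistent for a generator that the exact sieve MLE handles. For $k\ge D$ and fixed noise, it learns the distribution of $Y$, but its estimate of $\sigma$ tends to zero (Theorem 5).

### 1.2 Other relevant literature

Kwon and Chae (2024) prove that the exact MLE is minimax optimal for smooth densities with a *one-dimensional* latent variable. Martinez et al. (2026) extend the sieve MLE to stratified spaces. Tang and Yang (2021) analyze the ELBO itself, but their excess risk bound retains the best variational approximation error in the class. Bounding that error is our main task. Wasserstein rates for generator classes and for conditional distributions are studied by Lee et al. (2022), Tang and Yang (2025), Tamano and Imaizumi (2026), and Park et al. (2026).

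Two population results are close to ours. Dai and Wipf (2019) use conditional distribution functions and a vanishing decoder variance to show that a Gaussian VAE can match a full-dimensional density in the limit. Our construction starts from this idea and makes it work at the network size required for minimax rates. Shekhovtsov et al. (2022) show that an *exactly* tight exponential family VAE has a generalized linear structure. Exact tightness says nothing about limits, and Theorem 4 identifies when limits escape this restriction. Koehler et al. (2022) study VAEs on low-dimensional data, and Reizinger et al. (2022) describe the gap that a diagonal encoder leaves for a smooth decoder.

## 2 Conditional variational autoencoders for distribution regression

We observe independent copies $(X_i,Y_i)_{i\le n}$ of $(X,Y)$. The covariate has an arbitrary law $\mu$ on $[0,1]^{d_X}$, where $d_X=0$ is allowed. The conditional density of $Y$ is $p_*(y|x)$. All dimensions and smoothness indices are fixed, and all statements are for sufficiently large $n$. Let $\phi_\tau$ be the density of $N(0,\tau^2I)$, and put $\phi=\phi_1$.

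A Gaussian VAE is a tuple $\theta=(g,m,s,\tau)$. Its joint density and its encoder, for a latent variable $u\in\mathbb R^k$, are
$$p_\theta(y,u|x)=\phi(u)\,\phi_\tau\big(y-g(u,x)\big),\qquad q_\theta(\cdot|y,x)=N\big(m(y,x),\operatorname{diag}s(y,x)^2\big).$$
The marginal density of $y$ is $p_\theta(y|x)$, and the ELBO is
$$\mathcal L_\theta(y,x)=\int q_\theta(u|y,x)\log\frac{p_\theta(y,u|x)}{q_\theta(u|y,x)}\,du .$$

For conditional densities, let $d_H^2(f,f')=\mathbb E_X\int(\sqrt f-\sqrt{f'})^2$. We use two measures of error:
$$\mathcal D(\theta)=\mathbb E\big[\log p_*(Y|X)-\mathcal L_\theta(Y,X)\big],\qquad \mathcal H(\theta)=d_H\big(p_*(y|x)q_\theta(u|y,x),\ p_\theta(y,u|x)\big).$$
The first is the Kullback–Leibler error of the marginal plus the mean variational gap. The second controls both parts of the VAE. Indeed, $d_H(p_\theta,p_*)\le\mathcal H(\theta)$, and by the triangle inequality the root mean square Hellinger distance between encoder and posterior is at most $2\mathcal H(\theta)$.

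### 2.1 Neural network class

Fix a sufficiently large constant $A$. The class $\Theta(k,S)$, for $k\le S\le n^2$, consists of all VAEs with the following properties.

- Each of $g,m,s$ is a ReLU network with at most $\log^An$ layers and at most $S$ nonzero weights and biases, all bounded by $n$.
- The network inputs, and the outputs of $g$ and $m$, are truncated to $[-n,n]$.
- The outputs of $s$ are truncated to $[n^{-A},n]$, and $\tau\in[n^{-A},n]$.

The estimator is any $\hat\theta\in\Theta(k,S)$ that maximizes $n^{-1}\sum_i\mathcal L_\theta(Y_i,X_i)$ up to an error $1/n$. All weights are free, and no relation between encoder and decoder is imposed.

### 2.2 Convergence rates of the variational estimator

**Lemma 1.** *If $\mathbb E|Y|^2\le C$, then*
$$\mathbb E\,\mathcal H^2(\hat\theta)\le\inf_{\theta\in\Theta(k,S)}\mathcal D(\theta)+C'\,\frac{S\log^{A+1}n}{n}.$$

The proof is in Appendix B. We bound the infimum under a condition that involves neither latent variables nor posteriors.

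**Assumption 1** (Computable approximation). There are a constant $C_0$, a conditional density $p_0$, and numbers $\delta\ge0$ and $1\le K\le n$ with the following properties. Everything except $C_0$ may depend on $n$.

1. $p_*\le n^{C_0}$, and $P(|Y|_\infty>v)\le C_0e^{-v^2/C_0}$ for $v>0$.
2. $\mathrm{KL}\big(p_*(\cdot|x),p_0(\cdot|x')\big)\le\delta^2$ whenever $|x-x'|_\infty\le n^{-C_0}$.
3. $\sup p_0(\cdot|x)\le(1+1/n)\inf p_0(\cdot|x)$ on each half-open dyadic cube in $[-n,n]^D$ of side at most $n^{-C_0}$.
4. For each integer $t\ge\log_2n$, a Boolean circuit of size $Kt^{C_0}$ and depth $t^{C_0}$ computes the distribution function of $p_0(\cdot|x)$ at $y$ to within $2^{-t}$. Its inputs are the points $(y,x)\in[-n,n]^D\times[0,1]^{d_X}$ whose coordinates are multiples of $2^{-t}$.

**Theorem 1.** *Suppose that Assumption 1 holds, $k\ge D$ and $S=\lceil K\log^An\rceil$. Then $\inf_{\Theta(k,S)}\mathcal D\le\delta^2+C/n$, and hence*
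$$\mathbb E\,\mathcal H^2(\hat\theta)\le\delta^2+C\,\frac{K\log^{2A+1}n}{n}.$$
*If $Y=(Y',Y'')$ and the conditional density of $Y''$ given $(X,Y')$ is at most $n^{C_0}$, the same holds for the VAE with response $Y''$, covariate $(X,Y')$ and $k\ge\dim Y''$.*

The proof, in Appendix C, rests on one observation: the Knothe–Rosenblatt map of a *histogram* has a diagonal Jacobian almost everywhere. A diagonal encoder is therefore nearly exact once $\tau$ is far below the bin width. The histogram needs many more than $n$ bins, but the networks never store it. They recompute the relevant bin from the distribution function.

Let $\mathcal C(\beta_1,\beta_2;M)$ be the Hölder class with smoothness $\beta_1$ in the first group of variables, smoothness $\beta_2$ in the covariates, and radius $M$ (Appendix A).

**Corollary 1.** *Let $p_*\in\mathcal C(\beta_Y,\beta_X;M)$ be a conditional density on $[0,1]^D$ with $p_*\ge1/M$. Put $r=n^{-1/(2+D/\beta_Y+d_X/\beta_X)}$. If $k\ge D$ and $S=\lceil nr^2\log^An\rceil$, then $\mathbb E\,\mathcal H^2(\hat\theta)\lesssim r^2\log^{2A+1}n$.*

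Here $r$ is the classical minimax rate for conditional density estimation (Li et al., 2022; Tang and Yang, 2025). We now turn to nearly singular distributions.

**Assumption 2** (Smooth generator). Model (1) holds with $X,Z,\varepsilon$ independent and $Z$ uniform on $[0,1]^d$. Each coordinate of $G$ lies in $\mathcal C(\beta_Z,\beta_X;1)$, where $\beta_Z\ge1$ and $\beta_X>0$.

The generator may fold, intersect itself or lose rank. Write $a=d/\beta_Z$ and $b=d_X/\beta_X$.

**Lemma 2.** *Let Assumption 2 hold with $\sigma\in[1/n,1]$, and let $r\in[n^{-2},1]$. Then Assumption 1 holds with $\delta=Cr/\sigma$ and any $K\le n$ such that*
$$K\ge K(r,\sigma):=r^{-b}\big(r^{1/\beta_Z}\vee\sigma\big)^{-d}.$$

The difficulty is to integrate over a curved patch much wider than $\sigma$ using only polylogarithmically many operations. Appendix D does this with the theory of subanalytic integrals.

**Theorem 2.** *Let Assumption 2 hold with $\sigma\in[1/n,1]$, and suppose that*
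$$\epsilon_n:=\min\Big\{(n\sigma^{a+b})^{-1/(2+a+b)},\ (n\sigma^{d+b})^{-1/(2+b)}\Big\}\le1 .$$
*If $k\ge D$ and $S=\lceil n\epsilon_n^2\log^An\rceil$, then*
$$\sup_G\mathbb E\,d_H^2(p_{\hat\theta},p_*)\le\sup_G\mathbb E\,\mathcal H^2(\hat\theta)\lesssim\epsilon_n^2\log^{2A+1}n .$$
*If $d<D$ and $\mu$ is uniform, every estimator $\hat p$ satisfies $\sup_G\mathbb E\,d_H(\hat p,p_*)\gtrsim\epsilon_n$.*

The proof is in Appendix E. The first term of $\epsilon_n$ is the rate that Kumar et al. (2024, Theorem 3) obtain for the exact MLE. The second improves on it for larger noise.

### 2.3 Wasserstein convergence of the intrinsic conditional distributions

Let $Q_x$ be the law of $G(Z,x)$, and let $\sigma\in[0,1/2]$ be known. Put
$$r_n=n^{-1/\{2+b+(d-2)_+/\beta_Z\}},\qquad\sigma_j=2^{-j/2},$$
and let $J$ be the first index with $\sigma_J\le2(\sigma\vee r_n)$. At level $j$, use independent standard normal vectors $\zeta,\zeta'$ to turn each observation into a pair
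$$Y^\pm=Y+(\sigma_j^2/2-\sigma^2)^{1/2}\zeta\pm(\sigma_j/\sqrt2)\,\zeta'.$$
These are two measurements of $G(Z,X)$ with independent noises of level $\sigma_j$. Their average has noise level $\sigma_{j+1}$.

For each $j<J$, fit a VAE with response $Y^+$, covariate $(X,Y^-)$, $k\ge D$ and $S_j=\lceil nr_n^2\sigma_j^{-2}\log^An\rceil$. Also fit an initial VAE of size $S_0$ to $Y^-$ given $X$ at level $0$. To generate a response at $x$:

1. Draw $y_0$ from the initial VAE and truncate its coordinates at $\pm\log n$.
2. For $j=0,\dots,J-1$, draw $y^+$ from the level $j$ VAE at $(x,y_j)$. Truncate the coordinates of $(y^+-y_j)/2$ at $\pm\sigma_j\log n$, and add the result to $y_j$ to get $y_{j+1}$.

Let $\hat Q_x$ be the law of $y_J$. Sampling by successive noisy measurements follows Saremi et al. (2024). Adapting the network size to the noise level follows Oko et al. (2023).

**Theorem 3.** *Under Assumption 2,*
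$$\sup_G\mathbb E\,\mathbb E_XW_1(\hat Q_X,Q_X)\lesssim\sigma+r_n\log^{A+3}n .$$
*If $d\le D$ and $\mu$ is uniform, every estimator has maximal risk at least $cr_n$. The cascade is therefore minimax optimal up to logarithms whenever $\sigma\lesssim r_n$.*

The proof is in Appendix F. Without covariates and for $d\ge2$, the rate is $n^{-\beta_Z/(2\beta_Z+d-2)}$, which matches the lower bound of Lee et al. (2022). Their adversarial estimator has rate $n^{-\beta_Z/(2\beta_Z+d)}$. The bound of Chae et al. (2023) and Kumar et al. (2024) for the sieve MLE is $n^{-\beta_Z/(2\beta_Z+2d)}$.

### 2.4 Characterization of the learnable distribution class

Theorem 1 uses $k\ge D$ and a vanishing decoder variance. Both are necessary for a tight bound, even in a much larger family of VAEs.

**Theorem 4** (Rigidity). *Let $p$ be a probability density on $\mathbb R^D$. For each $n$, take any prior $\nu_n$ on $\mathbb R^{k_n}$, any measurable decoder $g_n$, any $\tau_n>0$, and any nondegenerate Gaussian encoder $q_n(\cdot|y)$ with unrestricted covariance. Suppose that the total variation distance between*
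$$p(y)\,dy\;q_n(du|y)\qquad\text{and}\qquad\nu_n(du)\,\phi_{\tau_n}\big(y-g_n(u)\big)\,dy$$
*tends to zero.*

1. *If $p$ is not Gaussian, then $\tau_n\to0$.*
2. *If $\tau_n\to0$, then $k_n\ge D$ for all large $n$.*

By Pinsker's inequality, the hypothesis holds whenever the expected ELBO approaches the expected true log-density. The next theorem gives the consequences for the estimator.

**Theorem 5.**

1. *Let $k<D$ and $d\ge1$. There are constants $c,\bar\sigma>0$ and a polynomial map $G_0:[0,1]^d\to\mathbb R^D$ with the following property. For all $\sigma\in[1/n,\bar\sigma]$, the generator $G=\sigma G_0$ satisfies Assumption 2, and*
$$\mathbb E\,d_H(p_{\hat\theta},p_*)\ge c$$
*for every choice of network size with $S\log^{A+1}n=o(n)$.*
2. *Fix $\sigma\in(0,1]$ and a generator satisfying Assumption 2, with $G(\cdot,x)$ nonconstant on a set of $x$ of positive $\mu$-measure. If $k<D$, then $\mathcal H(\theta)$ is bounded away from zero over all VAEs. If $k\ge D$, the estimator of Theorem 2 satisfies $\hat\tau\to0$ in probability.*

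The proofs are in Appendices G and H.

**Remark.** The first part applies to a curve, $d=1$, fitted with $k=D-1$ latent coordinates. The exact sieve MLE is consistent there for fixed $\sigma$, so the failure is caused by the encoder. The second part shows that the law of the noiseless output $\hat g(U,x)$ approaches the *noisy* distribution $Q_x*\phi_\sigma$. A VAE without a bottleneck therefore does not deconvolve.

## 3 Discussion

The Gaussian encoder costs only logarithmic factors when the latent dimension is at least the ambient dimension. Below that threshold it can destroy consistency, and a richer prior cannot make the bound tight. This separates the VAE from the exact MLE, for which a low-dimensional latent variable suffices.

Our results concern global maximizers and do not address training algorithms. The logarithmic exponents are large and depend on the dimensions. The generator in the first part of Theorem 5 has structure at the scale of the noise, so the theorem does not exclude good behavior of a bottleneck on a fixed manifold as $\sigma\to0$. Two questions remain open. One is whether a single VAE can replace the cascade. The other is whether VAEs attain the faster rates available for compositional generators, whose distribution functions may be much harder to compute than the generators themselves.

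# Supplementary Materials

## A Notation

Constants $c,C$ may change from line to line. A quantity is *negligible* if it is $o(n^{-B})$ for every fixed $B$. The standard normal distribution function is $\Phi$. Circuits have fan-in two and may store constants.

The $\beta$-Hölder norm of a univariate function is the maximum of the sup norms of its derivatives of orders $0,\dots,\ell=\lceil\beta\rceil-1$ and the $(\beta-\ell)$-Hölder seminorm of the last one. A function $f(z,x)$ on a unit cube lies in $\mathcal C(\beta_1,\beta_2;M)$ if its $\beta_1$-Hölder norm in each single coordinate of $z$, and its $\beta_2$-Hölder norm in each single coordinate of $x$, are at most $M$.

We use the following *interpolation at accuracy $r$*. Divide each axis into dyadic intervals of length of order $r^{1/\beta}$, where $\beta$ is the smoothness along that axis. On each interval, interpolate at equispaced nodes, including the endpoints, by a polynomial of degree $\lceil\beta\rceil$. Each univariate operator is bounded in sup norm and has error $O(r)$. By telescoping, so does their product over any set of axes.

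## B Proof of Lemma 1

We have
$$\mathcal L_\theta=\mathbb E_{q_\theta}\log\phi_\tau(y-g(U,x))-\tfrac12\sum_j(m_j^2+s_j^2-1-2\log s_j).$$
Suppose that the components of $\theta$ and $\theta'$ are uniformly within $\epsilon$. Their encoders are then within $n^{A+1}\epsilon$ in Hellinger distance, and so are their decoder distributions. The truncations give
$$|\mathcal L_\theta|\le n^{CA}(1+|y|^2),\qquad|\mathcal L_\theta-\mathcal L_{\theta'}|\le n^{CA}\epsilon(1+|y|^2),\qquad|\mathcal H^2(\theta)-\mathcal H^2(\theta')|\le n^{CA}\epsilon. \tag{2}$$
Take $\epsilon=n^{-CA-1}$. Choosing the positions of the nonzero parameters, and rounding their values to precision $n^{-C\log^An}$, gives an $\epsilon$-net $\mathcal N$ with $\log|\mathcal N|\lesssim S\log^{A+1}n$.

By Jensen's inequality, $e^{\mathcal L_\theta/2}\le\int\sqrt{q_\theta(u|y,x)p_\theta(y,u|x)}\,du$. Therefore
$$\mathbb E\exp\{(\mathcal L_\theta-\log p_*)/2\}\le1-\mathcal H^2(\theta)/2\le e^{-\mathcal H^2(\theta)/2}.$$
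As in Barron and Cover (1991), independence and the exponential maximal inequality now yield
$$\mathbb E\max_{\theta\in\mathcal N}\Big\{\mathcal H^2(\theta)+\frac1n\sum_i(\mathcal L_\theta-\log p_*)(Y_i,X_i)\Big\}\le\frac{2\log|\mathcal N|}n .$$
Evaluate the expression at the net point nearest to $\hat\theta$. By (2) and the definition of $\hat\theta$, the expectation of its empirical term is at least $-\mathcal D(\theta)-C/n$ for every $\theta\in\Theta(k,S)$. ∎

## C Proofs of Theorem 1 and Corollary 1

We prove the version with $Y=(Y',Y'')$, where $Y'$ consists of the first $D'\ge0$ coordinates. Surplus latent coordinates are ignored by the decoder and given $m_j=0$, $s_j=1$, which leaves the ELBO unchanged. We index the others by $j=D'+1,\dots,D$. In Steps 1–3, the exponents $C$ do not depend on $\tau$ or $A$.

**Step 1: a histogram.** Let $R\in[\log n,2\log n)$ and $\Delta\in(n^{-C_0}/2,n^{-C_0}]$ be powers of two. Round the covariate to $\bar x=\Delta\lfloor x/\Delta+\xi\rfloor$, with a shift $\xi\in[0,1)^{d_X}$ to be chosen later. Divide $[-R,R)^D$ into $N$ cubes of side $\Delta$.

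Take $t=O(\log n)$ with $2^{D+2-t}N\le1/n$. Apply inclusion–exclusion to the outputs of the circuit in Assumption 1. This approximates the $p_0(\cdot|\bar x)$-probability of each cube to within $2^{D-t}$. Add $2^{D+1-t}$ to each value and normalize. The normalizing sum is at most $1+1/n$. By condition 3, the resulting histogram density satisfies
$$n^{-C}\le\bar p(y|\bar x)\le n^C,\qquad\bar p(y|\bar x)\ge(1+1/n)^{-2}p_0(y|\bar x)\qquad\text{on }[-R,R)^D. \tag{3}$$
The inclusion–exclusion sums telescope. Hence the unnormalized mass of any box made of grid cubes is computed *exactly* by $2^D$ calls to the circuit.

Let $\mathcal E=\{Y\in[-R,R)^D\}$. Then $\pi=P(\mathcal E^c)$ is negligible. We suppress covariates. By (3), condition 2 and Jensen's inequality on $\mathcal E^c$,
$$\mathbb E\Big[1_{\mathcal E}\log\frac{p_*(Y)}{\bar p(Y)}\Big]\le\frac2n+\delta^2+\mathbb E\Big[1_{\mathcal E^c}\log\frac{p_0(Y)}{p_*(Y)}\Big]\le\frac2n+\delta^2+\pi\log\frac1\pi .$$
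The inequality $\log v\le v-1$ also gives $\mathbb E[1_{\mathcal E}\log\{\bar p(Y')/p_*(Y')\}]\le\pi$. Adding the two bounds,
$$\mathbb E\Big[1_{\mathcal E}\log\frac{p_*(Y''|Y')}{\bar p(Y''|Y')}\Big]\le\delta^2+\frac Cn. \tag{4}$$

**Step 2: a transport with diagonal Jacobian.** For $j>D'$, let $F_j(y)$ be the conditional distribution function of the $j$th coordinate under $\bar p$, given the preceding coordinates. It depends on those coordinates only through their grid intervals. On each cube, $F_j$ is therefore an increasing affine function of $y_j$ alone. Set
$$T_j(y)=\Phi^{-1}\big(1/n+(1-2/n)F_j(y)\big).$$
For fixed $(y',\bar x)$, the map $y''\mapsto T(y)$ is injective, and
$$\phi(T(y))\prod_j\partial_jT_j(y)=(1-2/n)^{D-D'}\,\bar p(y''|y'). \tag{5}$$
By (3), on each cube we have $n^{-C}\le\partial_jT_j\le n^C$ and $|\partial_j^2T_j|\le n^C$.

**Step 3: an ideal VAE.** Let the decoder $g$ be the inverse of $y''\mapsto T(y)$ on its range, and zero elsewhere. Obtain $y^\circ$ from $y$ by moving each coordinate of $y''$, if necessary, to distance $2\tau R$ from the ends of its grid interval. Define
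$$m=T(y^\circ),\qquad s_j=\tau\,\partial_jT_j(y^\circ).$$
Outside $[-R,R)^D$, set $m=0$ and $s_j=1$.

Let $U_j=m_j+s_j\zeta_j$ with $\zeta$ standard normal, and let $\tau$ be a sufficiently large negative power of $n$. If $|\zeta|_\infty\le R$, Taylor's theorem shows that $U$ lies in the image of the cube containing $y$, at distance at least $\tau n^{-C}$ from its boundary. It also gives
$$g_j(U)=y_j^\circ+\tau\zeta_j+O(n^C\tau^2).$$
The event $|\zeta|_\infty>R$ makes a negligible contribution. With $\ell=D-D'$, the three terms of the ELBO are thus
$$\begin{aligned}
\mathbb E\log\phi_\tau(y''-g(U))&=-\tfrac\ell2\log(2\pi e\tau^2)-|y-y^\circ|^2/(2\tau^2)+O(n^C\tau),\\
\mathbb E\log\phi(U)&=\log\phi(T(y^\circ))+O(n^C\tau),\\
-\mathbb E\log q(U)&=\tfrac\ell2\log(2\pi e\tau^2)+\textstyle\sum_j\log\partial_jT_j(y^\circ).
\end{aligned}$$
By (5), their sum is
$$\log\bar p(y''|y')-\frac{|y-y^\circ|^2}{2\tau^2}+O(1/n+n^C\tau).$$
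The middle term is at most $2DR^2$ in size. It is nonzero with probability at most $n^C\tau$, because $p_*\le n^{C_0}$. Fix $\tau=n^{-C_1}$ with $C_1$ large enough that these errors are $O(1/n)$.

For $A$ large, the ideal VAE takes values in the ranges of Section 2.1, so the first bound in (2) applies to it. Together with the bound on the conditional density, this shows that $\mathcal E^c$ adds at most a negligible amount to $\mathcal D$. By (4), the ideal VAE has $\mathcal D\le\delta^2+C/n$, uniformly in $\xi$.

**Step 4: realization by networks.** Fix an arbitrarily large constant $B$. The encoder requires a bounded number of box masses, arithmetic operations, and evaluations of $\Phi^{-1}$ and $\phi$. The decoder evaluates $\Phi$, locates the grid interval of each coordinate in turn by bisection, and inverts an affine function. It requires $O(\log n)$ box masses.

The elementary functions involved can be evaluated to $O(\log n)$ digits by circuits of polylogarithmic size. Hence both maps are computed to within $n^{-B}$, from $\bar x$ and $O(\log n)$ digits of their other arguments, by circuits of size $O(K\log^Cn)$ and depth $O(\log^Cn)$. The exponent $C$ does not depend on $B$. For the decoder, this holds at the points $U$ of Step 3, which stay away from the boundaries.

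ReLU networks reproduce these circuits. The gates are $(v+v'-1)_+$ and $1-v$, and carrying values between layers multiplies the size by at most the depth. The digits of $v\in[0,1)$ are extracted by iterating $v\mapsto2v-1\{v\ge1/2\}$, with the indicator replaced by a ramp of width $n^{-B'}$. This is exact unless $v$ is within $n^{-B'}$ of the relevant dyadic grid.

The variables $Y$ and $U$ have polynomially bounded densities. For large $B'$, digit extraction therefore fails for them with probability at most $n^{-B}$. For $X/\Delta+\xi$, the same holds on average over $\xi$, and we fix a shift that achieves it. Finally, any weight bounded by a power of $n$ can be spread over a bounded number of layers with weights bounded by $n$.

We obtain a member of $\Theta(k,S)$ whose outputs are within $n^{-B}$ of the ideal ones outside an event of probability $O(n^{-B})$. Its encoder is then within $n^{A+1-B}$ of the ideal encoder in total variation. The bounds behind (2) and the Cauchy–Schwarz inequality show that the expected ELBO changes by $O(n^{CA-B/2})$. Taking $B$ large proves the first claim of Theorem 1. Lemma 1 gives the second. ∎

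**Proof of Corollary 1.** Interpolate $p_*$ at accuracy $r$, normalize in $y$, and extend by zero outside $[0,1)^D$. Call the result $p_0$. On the cube it is bounded below and has a polynomially bounded Lipschitz constant, which gives condition 3. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence gives condition 2 with $\delta\lesssim r$. The distribution function is a ratio of two sums of $O(nr^2)$ integrals of fixed-degree polynomials over boxes. Condition 4 therefore holds with $K=nr^2$, and Theorem 1 applies. ∎

## D Proof of Lemma 2

Globally subanalytic functions are those definable in the real field with restricted analytic functions. They include semialgebraic functions and analytic functions restricted to compact boxes, and they are closed under composition. We use two published facts.

**(S1)** The integral of a bounded globally subanalytic function over a cube in some of its variables is a polynomial in globally subanalytic functions of the other variables and in logarithms of positive such functions (Comte et al., 2000; Cluckers and Miller, 2011).

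**(S2)** A globally subanalytic function is given piecewise by finitely many *terms*, on pieces described by sign conditions on terms (Denef and van den Dries, 1988; van den Dries et al., 1994). A term is a finite composition of real constants, arithmetic operations, reciprocals, integer roots, and functions analytic near $[-1,1]^\ell$ and set to zero outside that cube. Undefined reciprocals and roots are set to zero.

**Lemma 3.** *Fix $d$, $D$ and a degree bound. For all large $t$, a circuit of size $t^C$ computes*
$$F(P)=\int_{[0,1]^d}\prod_{j=1}^D\Phi(P_j(z))\,dz$$
*to within $2^{-t}$, for all polynomials $P_j$ whose coefficients are multiples of $2^{-t}$ bounded by $2^t$.*

*Proof.* **Reduction to one fixed function.** Let $E(v,\alpha,\kappa)=\int_0^ve^{-\alpha w-\kappa w^2}dw$, and let $[\cdot]$ denote truncation to $[0,1]$. Splitting $[-t,t]$ at the points $v_l=l/t$ gives, uniformly in $v$,
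$$\Phi(v)=\sum_{-t^2\le l<t^2}\frac{\phi(v_l)}t\,E\Big([t(v-v_l)],\frac{v_l}t,\frac1{2t^2}\Big)+O(e^{-t^2/2}).$$
Up to this error, $F(P)$ is a combination, with bounded coefficients, of $(2t^2)^D$ values of
$$I(\tilde P,\lambda,\alpha,\kappa)=\int_{[0,1]^d}\prod_jE\big([\tilde P_j(z)/\lambda],\alpha_j,\kappa\big)\,dz .$$
Here $\lambda=2^{-2t}$ and $\tilde P_j=\lambda t(P_j-v_{l_j})$. All arguments, including the coefficients of $\tilde P$, lie in $[-1,1]$.

Regard $I$ as a function on a fixed cube $[-2,2]^\ell$. It does not depend on $t$, and its integrand is bounded and globally subanalytic. By (S1) and (S2), it is computed by a fixed finite program of term operations, sign tests and logarithms.

**Evaluation at most points.** Call an argument *$\eta$-regular* if, for each subterm $f$ of the program, each of $f$, $f-1$ and $f+1$ is either zero or has modulus in $[\eta,1/\eta]$. The irregular sets form a globally subanalytic family that decreases to the empty set as $\eta\downarrow0$.

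By (S1) and Puiseux expansion, the volume of the irregular set is, near $\eta=0$, a polynomial in $\log\eta$ whose coefficients are convergent Puiseux series. Since it tends to zero, it is $O(\eta^c)$ for some $c>0$.

At a regular point, approximations with error below $\eta/3$ decide all branches correctly. This includes tests for zero and for membership in $[-1,1]$. Each operation amplifies errors by at most $C\eta^{-C}$, and there are boundedly many operations. So $O(\log\eta^{-1})$ working digits give $I$ to within $\eta$. Each operation costs a number of gates polynomial in the number of digits. For an analytic function, use finitely many Taylor expansions with stored coefficients.

**Evaluation at all required points.** Near the required arguments, $I$ has Lipschitz constant $2^{O(t)}$. We may therefore round them to $O(t)$ digits and shift them within a cube of side $2^{-Ct}$, changing $I$ by at most $2^{-2t}$. Choose $\eta=2^{-C't}\le2^{-2t}$ so small that a uniformly shifted argument is regular with probability at least $3/4$.

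There are $2^{O(t)}$ rounded arguments. Hoeffding's inequality and a union bound, as in Adleman (1978), give one list of $O(t)$ shifts such that most shifts of *every* argument are regular. The circuit stores this list to working precision and returns the median of the evaluations. ∎

**Proof of Lemma 2.** Let $G^0$ interpolate $G$ at accuracy $r$. We interpolate in all variables if $\sigma\le r^{1/\beta_Z}$, and only in $x$ otherwise. Put $p_0(y|x)=\int\phi_\sigma(y-G^0(z,x))\,dz$.

Condition 1 is immediate. Condition 2 follows from convexity, which gives
$$\mathrm{KL}\big(p_*(\cdot|x),p_0(\cdot|x')\big)\le\sup_z\frac{|G(z,x)-G^0(z,x')|^2}{2\sigma^2}\lesssim\frac{r^2}{\sigma^2}$$
for $|x-x'|_\infty\le n^{-2/(\beta_X\wedge1)}$. Condition 3 follows from $|\nabla_y\log p_0|\le(|y|+C)/\sigma^2$. For condition 4 we must compute
$$\int_{[0,1]^d}\prod_j\Phi\Big(\frac{y_j-G^0_j(z,x)}\sigma\Big)\,dz. \tag{6}$$

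*Case $\sigma\le r^{1/\beta_Z}$.* The map $G^0$ is a polynomial on each of $O(r^{-a-b})$ boxes. After rescaling, the contribution of one box has the form $F(P)$. The coefficients of $P$ are $O(n^2)$ and are fixed polynomials in $(y,x)$. Since $F$ is Lipschitz in the coefficients, we may round them and apply Lemma 3 with $O(t)$ digits. Compute all contributions in parallel, and add those belonging to the covariate cell of $x$.

*Case $\sigma>r^{1/\beta_Z}$.* We use moment matching, as in Ghosal and van der Vaart (2001). Fix one of the $O(r^{-b})$ covariate cells. There $G^0(z,x)$ is linear in the vector $c(z)$ of values of $G(z,\cdot)$ at the interpolation nodes. This vector has fixed dimension and is Lipschitz in $z$.

Divide $[0,1]^d$ into $O(\sigma^{-d})$ cubes of side at most $\sigma$. On each cube, the arguments of $\Phi$ in (6) vary by $O(1)$. Since $|\Phi^{(l)}|\le\sqrt{l!}$, the integrand is within $2^{-t-2}$ of a polynomial of degree $O(t)$ in $c(z)$, for every $(y,x)$.

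By Carathéodory's theorem, a probability measure on $t^C$ points of the cube matches all moments of $c(Z)$ on the cube up to that degree. This measure does not depend on $y$, or on $x$ within the cell. Substituting it in (6) gives a circuit of size $O(r^{-b}\sigma^{-d}t^C)$.

In both cases the size is $O(K(r,\sigma)t^C)$ and the depth is $O(t^C)$. ∎

## E Proof of Theorem 2

Put $r=\sigma\epsilon_n\ge n^{-2}$. The definition of $\epsilon_n$ gives $K(r,\sigma)=n\epsilon_n^2$. Lemma 2 and Theorem 1 yield the upper bound.

For the lower bound we use a family of bumps, which also serves in Appendix F. Divide $[0,1]^{d+d_X}$ into $N$ boxes, with latent side $h\le1/8$ satisfying $h\gtrsim r^{1/\beta_Z}$, and covariate side of order $r^{1/\beta_X}$. Then $N\asymp h^{-d}r^{-b}$. Place in each box a rescaled copy $\varphi_l$ of a fixed smooth bump with values in $[0,1]$, supported in the interior. Let
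$$f_\omega=\sum_l\omega_l\varphi_l\quad(\omega\in\{0,1\}^N),\qquad\alpha=c_0r .$$
For small $c_0$, we have $\alpha f_\omega\in\mathcal C(\beta_Z,\beta_X;1)$. The Varshamov–Gilbert lemma gives at least $2^{N/8}$ vectors $\omega$ whose pairwise differences $f=f_\omega-f_{\omega'}$ satisfy
$$\|f\|_2\asymp1,\qquad\|\partial_{z_1}f\|_2\asymp\|\nabla_zf\|_2\asymp1/h. \tag{7}$$

Take $h\asymp r^{1/\beta_Z}\vee\sigma$, so that $N\asymp n\epsilon_n^2$, and set $G_\omega(z,x)=(z,\alpha f_\omega(z,x),0,\dots,0)$. The Kullback–Leibler divergence between any two sample distributions is at most $n\alpha^2/(2\sigma^2)\lesssim c_0^2N$.

Extend $f$ by zero and put $\psi(y,x)=y_{d+1}f(y_1,\dots,y_d,x)$. By Plancherel's identity in $z$, Jensen's inequality and (7),
$$\mathbb E_\omega\psi-\mathbb E_{\omega'}\psi=\alpha\iint f\,(f*_z\phi_\sigma)\ \ge\ \alpha\|f\|_2^2\exp\Big(-\frac{\sigma^2\|\nabla_zf\|_2^2}{2\|f\|_2^2}\Big)\gtrsim\alpha .$$
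Both second moments of $\psi$ are $O(\sigma^2)$. The Cauchy–Schwarz inequality gives $d_H(p_\omega,p_{\omega'})\gtrsim\alpha/\sigma=c_0\epsilon_n$. For small $c_0$, Fano's inequality (Tsybakov, 2009, Theorem 2.5) completes the proof. ∎

## F Proof of Theorem 3

**Upper bound.** At level $j$, the pair $(Y^-,Y^+)$ follows model (1) in $\mathbb R^{2D}$, with generator $(G,G)$ and noise level $\sigma_j$. The conditional density of $Y^+$ is at most $\sigma_j^{-D}$. Moreover,
$$K(r_n,\sigma_j)\le\sigma_j^{-2}r_n^{-b-(d-2)_+/\beta_Z}=nr_n^2\sigma_j^{-2}\le n .$$
By Lemma 2 and Theorem 1, the error $\mathcal H_j$ of the level $j$ VAE satisfies $\mathbb E\mathcal H_j\lesssim(r_n/\sigma_j)\log^{A+1}n$. The error $\mathcal H_{\rm in}$ of the initial VAE obeys the same bound with $j=0$.

Consider the reference chain that uses the true conditional laws and no truncation. Its $j$th state has law $Q_x*\phi_{\sigma_j}$, and its $j$th increment has law $N(0,\sigma_j^2I/2)$. The event that it exceeds a truncation level has negligible probability. By Cauchy–Schwarz, it also contributes negligibly to the transport cost.

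While the two chains agree, couple their next draws maximally. Given the data, the probability that the first disagreement occurs at level $j$, averaged over $X$, is at most $\mathcal H_j$. From that level onward, each chain travels at most $C\sum_{l\ge j}\sigma_l\log n\lesssim\sigma_j\log n$. Therefore
$$\mathbb E_XW_1(\hat Q_X,Q_X)\lesssim\sigma_J+\frac1n+\log n\Big(\mathcal H_{\rm in}+\sum_{j<J}\sigma_j\mathcal H_j\Big).$$
Take expectations and use $J\lesssim\log n$.

**Lower bound.** We perturb the identity map, as in Lee et al. (2022) and Tamano and Imaizumi (2026). Use the bumps of Appendix E with $r=r_n$. Take $h\asymp r^{1/\beta_Z}$ if $d\ge2$ and $h=1/8$ if $d=1$. Then $N\asymp nr^2/h^2$ and $\alpha/h\lesssim c_0$. Set
$$G_\omega(z,x)=\tfrac12\big(z+\alpha f_\omega(z,x)e_1,\,0,\dots,0\big).$$
For small $c_0$, the map $z\mapsto z+\alpha f_\omega e_1$ is a diffeomorphism of the cube, and its image measure has density $1+O(\alpha/h)$. The sample divergences are thus $O(n\alpha^2/h^2)=O(c_0^2N)$. Adding noise only decreases them.

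The function $\psi=-h^2\partial_{z_1}f$ has first derivatives $O(1)$ and second derivatives $O(1/h)$ in $z$. Taylor's theorem, integration by parts and (7) give
$$\iint\big\{\psi(z+\alpha f_\omega e_1,x)-\psi(z+\alpha f_{\omega'}e_1,x)\big\}\,dz\,dx=\alpha h^2\|\partial_{z_1}f\|_2^2+O(\alpha^2/h)\gtrsim\alpha .$$
By Kantorovich duality, the integrated Wasserstein distances are at least $c\alpha$. Fano's inequality finishes the proof. ∎

## G Proof of Theorem 4

Let $p_n$ be the marginal density of $y$ under the model. Let $\rho_n(\cdot|y)$ be the posterior of $u$, defined for every $y$ by Bayes' formula. Let $\delta_n(y)$ be its total variation distance from $q_n(\cdot|y)$. The hypothesis implies that
$$e_n:=|p_n-p|+p\,\delta_n\to0\quad\text{in }L^1(\mathbb R^D).$$
Since $p_n\le(2\pi\tau_n^2)^{-D/2}$, the sequence $\tau_n$ is bounded. It suffices to consider subsequences along which $\tau_n\to\tau\ge0$.

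**Step 1: the limit of the posterior.** By continuity of translation in $L^1$,
$$e_n(y)+e_n(y+\tau_nh)+|p(y+\tau_nh)-p(y+\tau h)|\to0 \tag{8}$$
in $L^1(dy\,\phi(h)dh)$. Pass to a subsequence that converges almost everywhere. Fix $y$ with $0<p(y)<\infty$ such that (8) holds for almost every $h$.

Put $\xi_n(u)=(g_n(u)-y)/\tau_n$. Direct calculation gives
$$M_n(h):=\int e^{\langle h,\xi_n\rangle}\rho_n(du|y)=e^{|h|^2/2}\,\frac{p_n(y+\tau_nh)}{p_n(y)},\qquad\rho_n(du|y+\tau_nh)=\frac{e^{\langle h,\xi_n\rangle}}{M_n(h)}\,\rho_n(du|y). \tag{9}$$
Thus $M_n$ converges almost everywhere. By convexity, it is uniformly bounded on compact sets. It follows that, under $\rho_n(\cdot|y)$, the vector $\xi_n$ converges in law to a vector $\xi$ with all exponential moments finite and
$$\mathbb Ee^{\langle h,\xi\rangle}=e^{|h|^2/2}\,p(y+\tau h)/p(y)\qquad\text{for almost every }h. \tag{10}$$
Since $\delta_n(y)\to0$, the same convergence holds under $q_n(\cdot|y)$. By (10), $p(y+\tau h)>0$ for almost every $h$. Hence (8) gives $\delta_n(y+\tau_nh)\to0$ for almost every $h$.

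**Step 2: the decoder is nearly quadratic.** Fix such an $h$, and put
$$L_n=\frac{e^{\langle h,\xi_n\rangle}}{M_n(h)},\qquad L_n'=\frac{dq_n(\cdot|y+\tau_nh)}{dq_n(\cdot|y)}.$$
By (9), for each $B>0$,
$$\int_{L_n\le B}|L_n'-L_n|\,q_n(du|y)\le2\delta_n(y+\tau_nh)+2B\delta_n(y)\to0 .$$
The variables $\log L_n$ are tight, so $\log L_n-\log L_n'\to0$ in $q_n(\cdot|y)$-probability. Because the encoders are Gaussian, $\log L'_n$ is a polynomial of degree at most two in $u$.

Apply this to $D$ linearly independent values of $h$, and standardize $u$. We obtain polynomial maps $P_n:\mathbb R^{k_n}\to\mathbb R^D$ of degree at most two such that $P_n(\zeta)\to\xi$ in law, where $\zeta$ is standard normal. Each coordinate satisfies the dimension-free hypercontractive bound $\|\cdot\|_4\le3\|\cdot\|_2$. Tightness and the Paley–Zygmund inequality therefore give
$$\sup_n\mathbb E|P_n(\zeta)|^2<\infty. \tag{11}$$

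**Step 3: proof of part 1.** Fix $v\in\mathbb R^D$. After a rotation of $\zeta$,
$$\langle v,P_n(\zeta)\rangle=c_n+\sum_i\big\{b_{ni}\zeta_i+\lambda_{ni}(\zeta_i^2-1)\big\},$$
where $|\lambda_{n1}|=\max_i|\lambda_{ni}|$. By (11), both $c_n$ and $V_n=\sum_i(b_{ni}^2+2\lambda_{ni}^2)$ are bounded.

Suppose that $\lambda_{n1}\to\lambda\ne0$ along a subsequence. Then $\langle v,\xi\rangle$ is distributed as $b\zeta_1+\lambda\zeta_1^2$ plus an independent variable, for some $b$. Its moment generating function is infinite at $1/\lambda$, which contradicts Step 1. Hence $\lambda_{n1}\to0$.

For each fixed $w\in\mathbb R$, the logarithm of the moment generating function of $\langle v,P_n(\zeta)\rangle$ is therefore
$$c_nw+\sum_i\Big\{\frac{b_{ni}^2w^2}{2(1-2\lambda_{ni}w)}-\lambda_{ni}w-\tfrac12\log(1-2\lambda_{ni}w)\Big\}=c_nw+\frac{V_nw^2}2+o(1).$$
Thus every projection of $\xi$ is Gaussian, and so is $\xi$. If $\tau>0$, equation (10) shows that $\log p$ agrees almost everywhere with a quadratic polynomial. Then $p$ is Gaussian.

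**Step 4: proof of part 2.** If $\tau=0$, equation (10) gives $\xi\sim N(0,I_D)$. Suppose that the subsequence was chosen with $k_n=k<D$. The maps $P_n$ then lie in a fixed finite-dimensional space. By (11), a further subsequence converges to a polynomial map $P:\mathbb R^k\to\mathbb R^D$ with $P(\zeta)\sim N(0,I_D)$. This is impossible, because the range of $P$ has Lebesgue measure zero. ∎

## H Proof of Theorem 5

**Part 1.** Apply part 2 of Theorem 4 to $p=\phi$. It gives $c_1>0$ and $\tau_0\in(0,1)$ with the following property: for standard normal data, the two joint laws of any VAE with $k<D$ and $\tau\le\tau_0$ are at total variation distance at least $c_1$.

Put $\sigma_0=\tau_0/2$. Some measurable map sends the uniform law on $[0,1]^d$ to $N(0,(1-\sigma_0^2)I_D)$. Approximate it in $L^2$ by a polynomial map $F$, and let $P_0$ be the law of $F(Z)+\sigma_0\varepsilon$. By convexity, $\mathrm{KL}(P_0,N(0,I_D))$ is at most the squared $L^2$ error divided by $2\sigma_0^2$. We may therefore arrange that
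$$\mathrm{KL}\big(P_0,N(0,I_D)\big)\le c_1^2/16 .$$

The set of laws $Q*\phi_{\tau_0}$, with $Q$ arbitrary, is weakly closed. It contains the marginal of every VAE with $\tau\ge\tau_0$. The function $\exp\{|y|^2/(2\tau_0^2)\}$ has infinite mean under each of these laws, and finite mean under $P_0$. Hence $P_0$ lies at total variation distance $c_2>0$ from the set.

Let $G_0=F/\sigma_0$, and choose $\bar\sigma$ so that $\bar\sigma G_0$ satisfies Assumption 2. With $G=\sigma G_0$ and $\kappa=\sigma/\sigma_0$, the variable $Y/\kappa$ has law $P_0$ for every $x$. The VAE with $g=0$, $m=0$, $s_j=1$ and $\tau=\kappa$ has no variational gap, so it has $\mathcal D\le c_1^2/16$. Lemma 1 gives
$$\mathbb E\,\mathcal H^2(\hat\theta)\le c_1^2/16+o(1).$$

If $\hat\tau\le\kappa\tau_0$, rescaling and Pinsker's inequality show that $\mathcal H(\hat\theta)\ge c_1/2$. By Markov's inequality, this event has probability at most $1/4+o(1)$. On its complement, $d_H(p_{\hat\theta},p_*)\ge c_2$. The claim follows with $c=c_2/2$.

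**Part 2.** If $Q_x*\phi_\sigma$ is Gaussian, characteristic functions show that $Q_x$ is Gaussian. Being compactly supported, it is then a point mass. So $p_*(\cdot|x)$ is non-Gaussian on a set of positive $\mu$-measure.

Let $\theta_n$ be any deterministic sequence with $\mathcal H(\theta_n)\to0$. Every subsequence has a further subsequence along which the hypothesis of Theorem 4 holds for $\mu$-almost every $x$. Applying the theorem at one non-Gaussian $x$ shows that $\tau_n\to0$ and $k\ge D$. This proves the assertion for $k<D$.

It also shows that $\inf\{\mathcal H(\theta):\tau\ge v\}>0$ for every $v>0$. For $k\ge D$, Theorem 2 gives $\mathcal H(\hat\theta)\to0$ in probability, and hence $\hat\tau\to0$ in probability. ∎
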